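\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{{\noindent\bf Proof. }}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\case}[1]{\medskip\noindent$\bullet$ \underline{#1}.\ }

\begin{document}

\begin{center}
\textbf{\Large Supercritical Uniqueness and the Sharpness of $L^2$\\[1mm] for the Dissipative SQG Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
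\begin{minipage}{130mm}
\small\textbf{Abstract.}
We consider the surface quasi-geostrophic equation with Laplacian dissipation and data in $L^2$.
On smooth bounded domains and on $\R^2$, mild solutions are shown to be unique in $L^p(0,T;L^q)$
whenever $1/p+2/q\le1$ and $2/p+1/q\le1$. This range contains $L^\infty(0,T;L^2)$ and
supercritical spaces such as $L^3(0,T;L^3)$. On $\R^2$ the exponent $q=2$ cannot be lowered:
every datum has infinitely many mild solutions whose difference from the energy solution belongs to
$C([0,T];L^q)$ for all $1<q<2$. These are built from travelling vortex pairs and an averaging
procedure of arbitrarily high order.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^2$, or $\R^2$ itself. We write $\Delta$ for the
Dirichlet Laplacian and $\Lambda=\sqrt{-\Delta}$, and consider
\begin{equation}\label{SQG}
\partial_t\theta-\Delta\theta+u[\theta]\cdot\nabla\theta=0,\qquad
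u[\theta]=\nabla^\perp\Lambda^{-1}\theta,\qquad\theta(0)=\theta_0 .
\end{equation}
The nonlinear term equals $\frac12\dv Q(\theta,\theta)$, where
\[
Q(f_1,f_2)=u[f_1]f_2+u[f_2]f_1 .
\]
Two cancellations in this term govern the uniqueness problem. The first is the pointwise identity
\begin{equation}\label{orth}
u[f]\cdot\nabla\Lambda^{-1}f=0 .
\end{equation}
The second moves two derivatives onto a test function $g$. Put $\Psi_i=\Lambda^{-1}e^{-y\Lambda}f_i$
and $X=-\nabla^\perp g$. Then $\frac12\int_\Omega Q(f_1,f_2)\cdot\nabla g\dd x$ is equal to
\begin{equation}\label{B}
\mathcal B(f_1,f_2;g):=\frac12\sum_{i,j=1}^2\int_0^\infty\!\!\int_\Omega
(\partial_iX_j+\partial_jX_i)\,\partial_i\Psi_1\,\partial_j\Psi_2\dd x\dd y ,
\end{equation}
which makes sense for $f_1,f_2\in L^{4/3}+L^2$ and $g\in\mathcal D:=\bigcap_n\operatorname{Dom}(\Lambda^n)$;
see Lemma~\ref{lem:B}. On the torus this formula appears in \cite{Dai}.

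Iwabuchi~\cite{Iw} derived a second-order structure on bounded domains by means of the resolvent, and
used it to prove that mild solutions of \eqref{SQG} are unique in $C([0,T];L^2)$.
We ask how far this class can be enlarged.

Subsection~\ref{ss:1} contains our uniqueness theorem and subsection~\ref{ss:2} our non-uniqueness
theorem. Section~\ref{sec:2} collects linear, bilinear and weighted estimates.
The two theorems are proved in sections~\ref{sec:3} and~\ref{sec:4}.

\subsection{Uniqueness in Supercritical Spaces}\label{ss:1}\quad

\head{Definition.} Let $0<T<\infty$ and $\theta_0\in L^2$. A function $\theta\in L^2(0,T;L^{4/3}+L^2)$ is a
\emph{mild solution} of \eqref{SQG} if, for almost every $t\in(0,T)$ and all $g\in\mathcal D$,
\begin{equation}\label{mild}
\int_\Omega\theta(t)g\dd x=\int_\Omega(e^{t\Delta}\theta_0)g\dd x
+\int_0^t\mathcal B\big(\theta(t'),\theta(t');e^{(t-t')\Delta}g\big)\dd t' .
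\end{equation}

For $\theta\in C([0,T];L^2)$ this is the definition in \cite{Iw}. We denote by $\Theta$ the classical
\emph{energy solution}, which lies in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$ and satisfies the energy identity.

\begin{thm}\label{thm:1}
Let $\Omega$ be a smooth bounded domain or $\R^2$, let $\theta_0\in L^2$, and let $2\le p,q\le\infty$ satisfy
\begin{equation}\label{pq}
\frac1p+\frac2q\le1,\qquad\frac2p+\frac1q\le1 .
\end{equation}
Then every mild solution $\theta\in L^p(0,T;L^q)$ of \eqref{SQG} coincides with $\Theta$.
\end{thm}

\head{Remark.} The scale invariant spaces are those with $2/p+2/q=1$. On the boundary of the region
\eqref{pq} only the two ends $(p,q)=(\infty,2)$ and $(2,\infty)$ of the slanted sides are of this kind.
Their other points are supercritical, with $2/p+2/q=4/3$ at the corner $p=q=3$.

\medskip

We recall what was known. Uniqueness in $C([0,T];L^2)$ is due to Iwabuchi and Ueda~\cite{IU} on $\R^2$
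and to Iwabuchi~\cite{Iw} on bounded domains; see \cite{CW} for fractional dissipation.
For the inviscid equation, Isett and Vicol~\cite{IV} showed that solutions in $L^3_{t,x}$ conserve
$\|\Lambda^{-1/2}\theta\|_{L^2}$. For the Navier--Stokes equations, Galdi~\cite{Ga1,Ga2} gave
conditions under which very weak solutions are Leray--Hopf solutions.

Our proof is in the spirit of these last two results. In $L^3_{t,x}$ the cancellation \eqref{orth}
justifies the $\dot H^{-1/2}$ estimate for a difference of solutions, which goes back to
Resnick~\cite{Re}. Duhamel's formula moves the other exponents along the boundary of \eqref{pq} to
$(3,3)$, except for $(\infty,2)$. There we combine maximal regularity, as in Monniaux~\cite{Mo},
with Baire's theorem.

\subsection{Non-uniqueness below $L^2$}\label{ss:2}

Since supercritical uniqueness classes exist, scaling does not tell us whether $L^2$ can be replaced by a
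larger Lebesgue space in \cite{Iw,IU}. Our second theorem answers this question in the plane.

\begin{thm}\label{thm:2}
Let $\Omega=\R^2$, $\theta_0\in L^2$ and $0<T_0<T$. Then \eqref{SQG} has infinitely many mild solutions
$\theta$ such that $\theta=\Theta$ on $[0,T_0]$ and
\[
\theta-\Theta\in C([0,T];L^q(\R^2))\qquad\text{for every }1<q<2 .
\]
\end{thm}

No force is used, and $\theta_0=0$ is allowed. Buckmaster, Shkoller and Vicol~\cite{BSV} constructed
non-unique solutions of negative regularity for the dissipation $\Lambda^\alpha$, $\alpha<3/2$.
Gismondi and Radu~\cite{GiR} reached $\alpha=2$ with stationary solutions in $L^q$, $q<4/3$, understood in a
paraproduct sense. Mengual and Solera~\cite{MS} treat the forced equation. Without dissipation,
Bru\`e, Jin and Nguyen~\cite{BJN} obtained non-uniqueness in $C_tL^q$ for $q=4/3+10^{-5}$, and
Dai~\cite{Dai} for all $q<3$. By Theorem~\ref{thm:1}, the latter range cannot survive the addition of the
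Laplacian. Theorem~\ref{thm:2} is the counterpart of the result of Cheskidov and Luo~\cite{CL} for the
two-dimensional Navier--Stokes equations. There, however, $L^2$ is also the space in which the nonlinear term
becomes defined, whereas here it is half a derivative stronger than that space.

If $\theta_0\in L^2\cap L^q$ with $1<q<2$, then $\Theta\in C([0,T];L^q)$ by Duhamel's formula. Hence we obtain the
following.

\begin{cor}
Let $\Omega=\R^2$, $1<q\le\infty$ and $\theta_0\in L^2\cap L^q$. There is at most one mild solution in
$C([0,T];L^q)$ if and only if $q\ge2$. The same holds for $L^\infty(0,T;L^q)$.
\end{cor}

We do not prove Theorem~\ref{thm:2} on bounded domains, and we do not know whether \eqref{pq} is optimal
when $p<\infty$.

Let us describe the proof. An approximate solution is an exact smooth solution except at finitely many
jump times, a variant of the gluing of Isett~\cite{Is}. Each jump is removed by one small vortex pair
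of variable radius that sweeps rapidly through a box. This building block was introduced for the Euler equations by
Bru\`e, Colombo and Kumar~\cite{BCK} and adapted to SQG in \cite{BJN}. We tilt its path so that every
non-zero Fourier mode of its wake either oscillates rapidly or is damped by the Laplacian.
The wake can then be corrected to any order, by a finite iteration reminiscent of the Newton steps of
Giri and Radu~\cite{GR}. What remains is an error concentrated near the pair, hardly larger than its
viscous term, and a tail that is passed on to a larger box.

\section{Preliminaries}\label{sec:2}

We write $\|\cdot\|_q$ for the norm of $L^q$, $L^pL^q$ for $L^p(0,T;L^q)$, and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsection{Linear and Bilinear Estimates}

The following facts are standard for $1<p,q<\infty$ (see \cite{Iw,La,Ou}).
The operator $R=\nabla\Lambda^{-1}$ is bounded on $L^q$ and isometric on $L^2$, and
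$\|\nabla^2g\|_2\le C\|\Delta g\|_2$. The operator $\Lambda^{-\alpha}$ maps $L^q$ to $L^{q_1}$ if
$1/q_1=1/q-\alpha/2>0$. The heat semigroup is analytic on $L^q$ and has maximal $L^pL^q$ regularity.
Finally, by the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\Theta,\ e^{t\Delta}\theta_0\in L^pL^q\qquad\text{if }2\le q<\infty\text{ and }1/p+1/q\ge1/2 .
\end{equation}

\begin{lem}\label{lem:B}
Let $g\in\mathcal D$. The form $\mathcal B(\cdot,\cdot;g)$ is bounded on $L^{4/3}+L^2$, with norm at most
$C\|\nabla^2g\|_{L^2\cap L^\infty}$. For $f_1,f_2\in L^2$,
\[
\mathcal B(f_1,f_2;g)=\frac12\int_\Omega Q(f_1,f_2)\cdot\nabla g\dd x,\qquad
|\mathcal B(f_1,f_2;g)|\le C\|f_1\|_2\|f_2\|_2\|\Delta g\|_2 .
\]
\end{lem}

\begin{pf}
Let $\Psi=\Lambda^{-1}e^{-y\Lambda}f$. The spectral theorem gives
\begin{gather*}
\int_0^\infty\|\nabla\Psi\|_2^2\dd y=\tfrac12\|\Lambda^{-1/2}f\|_2^2\le C\|f\|_{4/3}^2,\\
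\int_0^\infty\|\nabla\Psi\|_4^2\dd y\le C\int_0^\infty\|\Lambda^{1/2}e^{-y\Lambda}f\|_2^2\dd y\le C\|f\|_2^2,
\end{gather*}
and both bounds follow from H\"older's inequality. By density and polarization, it suffices to prove the
identity when $f_1=f_2=f$ has compact spectrum in $(0,\infty)$. The function $\Psi$ is harmonic in
$\Omega\times(0,\infty)$, vanishes on the lateral boundary, and $-\partial_y\Psi=f$ at $y=0$.
The field $X$ is divergence free and tangent to $\partial\Omega$, so $X\cdot\nabla\Psi$ also vanishes on the
lateral boundary. By Green's formula,
\[
\int_\Omega f\,u[f]\cdot\nabla g\dd x=\int_\Omega f\,X\cdot\nabla\Lambda^{-1}f\dd x
=\iint\nabla_{x,y}\Psi\cdot\nabla_{x,y}(X\cdot\nabla\Psi)\dd x\dd y .
\]
The last integral is $\mathcal B(f,f;g)$, because $X\cdot\nabla|\nabla_{x,y}\Psi|^2$ integrates to zero.
\end{pf}

\subsection{Weighted Estimates in the Plane}

Here $\Omega=\R^2$. Let $P_\lambda$ be the Fourier multiplier with symbol $\varphi(\zeta/\lambda)$, where
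$\varphi\in C_0^\infty(\{|\zeta|<2\})$ is radial and equals $1$ for $|\zeta|\le1$.
Put $w_r(x)=(r^2+|x|^2)^2$. A multiplier whose symbol has bounded derivatives up to order four is bounded
for the norm $\|w_rf\|_2$, uniformly in $r\ge1$. By H\"older's inequality,
\begin{equation}\label{Lq}
\|f\|_q\le Cr^{2/q-5}\|w_rf\|_2,\qquad1\le q\le2 .
\end{equation}

\head{Definition.} A vector field $Z$ is \emph{balanced} if $\int Z\dd x=0$ and $\int x\cdot Z\dd x=0$.
We denote by $X_r$ the space of balanced fields with
$\|Z\|_{X_r}:=\|w_rZ\|_2+\|w_r\dv Z\|_2<\infty$.

\begin{lem}\label{lem:w}
{\rm(1)} If $\la x\ra f_1,f_2\in L^2$, then $Q(f_1,f_2)$ is balanced.

\noindent{\rm(2)} If $r\ge1$ and $\int Z\dd x=0$, then
$\|w_r\partial^\alpha u[P_1\dv Z]\|_\infty\le C_\alpha\|w_rZ\|_2$ for every $\alpha$.
\end{lem}

\begin{pf}
(1) The components $u_j$ of $u$ are antisymmetric operators. Since the symbol $i\zeta^\perp/|\zeta|$ is
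divergence free, $x\cdot u[f_1]=\sum_ju_j[x_jf_1]$. Both integrals therefore vanish.

(2) We have $\partial^\alpha u[P_1\dv Z]=K*Z$ with $|K|\le C\la x\ra^{-3}$ and $|\nabla K|\le C\la x\ra^{-4}$.
Let $\|w_rZ\|_2=1$. For $|x|\le2r$ we use $\|K\|_2\|Z\|_2\le Cr^{-4}$. For $|x|>2r$ we write
$K*Z=\int(K(x-y)-K(x))Z(y)\dd y$. The region $|y|\le|x|/2$ contributes at most
$C|x|^{-4}\int|y||Z|\dd y\le C|x|^{-4}$. Its complement contributes at most $C|x|^{-4}+C|x|^{-6}$ by the
Cauchy--Schwarz inequality.
\end{pf}

From now on a \emph{smooth solution} is a solution of the equation in \eqref{SQG} that is continuous in time with values in
every $H^n$. Such solutions exist globally, and $\Theta$ is one for $t>0$.

\begin{lem}\label{lem:stab}
There is $c_0\in(0,1/2)$ such that the following hold for $A,r\ge1$ and $0\le t\le1/A$.

\noindent{\rm(1)} A smooth solution with $\|\theta(0)\|_{H^3}\le c_0A$ satisfies
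$\|\theta(t)\|_{H^n}\le C_n\|\theta(0)\|_{H^n}$ for all $n\ge3$, with $C_3=2$.

\noindent{\rm(2)} Let $\theta$ be a smooth solution, and let $\theta^*$ be a smooth solution of the equation with
right-hand side $\dv F$, where $F$ is bounded in $X_r$. Suppose that both are bounded by $A$ in $H^3$ and that
$\theta^*(0)-\theta(0)=\dv Z(0)$ with $Z(0)\in X_r$. Then $\theta^*(t)-\theta(t)=\dv Z(t)$ with
\[
\|Z(t)\|_{X_r}\le C\Big(\|Z(0)\|_{X_r}+\int_0^t\|F\|_{X_r}\dd t'\Big).
\]
\end{lem}

\begin{pf}
Part (1) follows from the usual inequality $\frac{\mathrm d}{\mathrm dt}\|\theta\|_{H^n}\le C_n\|\theta\|_{H^3}\|\theta\|_{H^n}$.
For (2), let $\bar\theta=(\theta+\theta^*)/2$ and consider the linear equation
\[
\partial_tZ-\Delta Z=F-Q(\bar\theta,e),\qquad e=\dv Z .
\]
We split $u[e]=u[P_1e]+u[(1-P_1)e]$, and estimate the first part in weighted $L^\infty$ by
Lemma~\ref{lem:w} and the second in weighted $L^2$. This gives
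\[
\|w_rQ(\bar\theta,e)\|_2+\|w_ru[e]\cdot\nabla\bar\theta\|_2\le CA\|Z\|_{X_r}.
\]
Since $Q(\bar\theta,e)$ is balanced and the heat semigroup gains one derivative, the equation is solvable in $X_r$.
Moreover
\[
\partial_te-\Delta e+u[\bar\theta]\cdot\nabla e+u[e]\cdot\nabla\bar\theta=\dv F,
\]
so $e=\theta^*-\theta$ by uniqueness in $L^2$ for this linear equation. We test the two equations with $w_r^2Z$ and
$w_r^2e$, use $|\nabla w_r|\le4w_r$, and apply Gronwall's lemma.
\end{pf}

We shall use the travelling waves of Gravejat and Smets~\cite[Theorem 1]{GS}.
For each unit vector $\xi$ there is a non-zero $W\in C_0^\infty(\R^2)$ with
\begin{equation}\label{TW}
u[W]\cdot\nabla W=\xi\cdot\nabla W,
\end{equation}
which is odd under the reflection across $\R\xi$ and has one sign on each side of this line.
We take all these profiles to be rotations of a single one. Integrating $W$ in the direction $\xi^\perp$, we find
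$G\in C_0^\infty(\R^2;\R^2)$ and a constant $m\ne0$, independent of $\xi$, such that
\begin{equation}\label{imp}
W=\dv G,\qquad\int G\dd x=-\int xW\dd x=m\xi^\perp .
\end{equation}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Since $p,q\ge2$, we have $\theta\in L^2L^2$. By Lemma~\ref{lem:B}, if $q>2$ then \eqref{mild} reads
\[
\theta=e^{t\Delta}\theta_0+\mathcal T(u[\theta]\theta),\qquad
\mathcal TF=\int_0^t\Lambda e^{(t-t')\Delta}R^*F(t')\dd t' .
\]
Decreasing $p$, we may assume that one of the inequalities in \eqref{pq} is an equality.

\case{The case $p=q=3$} Let $\psi=\theta-\Theta$. Then $\psi\in L^3L^3$ and $\psi=\mathcal TF$, where
$F=u[\psi]\theta+u[\Theta]\psi\in L^{3/2}L^{3/2}$. For $\delta>0$ the function $\Lambda^{-1/2}e^{\delta\Delta}\psi$
solves the heat equation with zero data and source $\Lambda^{1/2}e^{\delta\Delta}R^*F\in L^1L^2$. Hence
\[
\frac12\|\Lambda^{-1/2}e^{\delta\Delta}\psi(t)\|_2^2+\int_0^t\|\Lambda^{1/2}e^{\delta\Delta}\psi\|_2^2\dd t'
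=\int_0^t\!\!\int_\Omega F\cdot Re^{2\delta\Delta}\psi\dd x\dd t' .
\]
As $\delta\to0$, $Re^{2\delta\Delta}\psi\to R\psi$ in $L^3L^3$, and the left-hand side converges monotonically.
So the identity holds for $\delta=0$, with both sides bounded in $t$. By \eqref{orth},
$F\cdot R\psi=\psi\,u[\Theta]\cdot R\psi$, whose integral over $\Omega$ is at most
\begin{align*}
C\|\Theta\|_4\|\psi\|_4\|\psi\|_2&\le C\|\Theta\|_4\|\Lambda^{1/2}\psi\|_2^{3/2}\|\Lambda^{-1/2}\psi\|_2^{1/2}\\
&\le\|\Lambda^{1/2}\psi\|_2^2+C\|\Theta\|_4^4\|\Lambda^{-1/2}\psi\|_2^2 .
\end{align*}
Gronwall's lemma and \eqref{GN} give $\psi=0$.

\case{The case $1/p+2/q=1$, $2<q<3$} By maximal regularity,
$\Lambda\mathcal T(u[\theta]\theta)\in L^{p/2}L^{q/2}$. Together with \eqref{GN}, this yields
$\theta\in L^{p_1}L^{q_1}$, where $p_1=p/2$ and $1/q_1=2/q-1/2$. We still have $1/p_1+2/q_1=1$.
After finitely many repetitions the time exponent is at most $3$, and interpolation gives $\theta\in L^3L^3$.

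\case{The case $2/p+1/q=1$, $3<q<\infty$} The bound $\|\Lambda e^{t\Delta}f\|_{q/2}\le Ct^{-1/2}\|f\|_{q/2}$ and the
Hardy--Littlewood--Sobolev inequality give $\theta-e^{t\Delta}\theta_0\in L^{p_1}L^{q/2}$ with $1/p_1=2/p-1/2$.
The pair $(p_1,q/2)$ lies on the same line. By interpolation and \eqref{GN}, we may replace $q$ by
$\max\{3,q/2\}$, and again we reach $L^3L^3$.

\case{The case $p=2$, $q=\infty$} By the spectral theorem, $\mathcal T$ maps $L^1L^2$ to $L^2L^2$ and $L^2L^2$ to
$L^\infty L^2$, with norms at most one. Suppose that $\|\theta\|_{L^2L^\infty}<1$. Then
$f\mapsto e^{t\Delta}\theta_0+\mathcal T(\theta u[f])$ is a contraction on both $L^2L^2$ and $L^\infty L^2$.
Its fixed point $\theta$ thus lies in $L^\infty L^2\cap L^2L^\infty\subset L^3L^3$.
In general we apply this argument on finitely many consecutive intervals.

\case{The case $p=\infty$, $q=2$} After a change on a null set of times, $\theta$ is weakly continuous in $L^2$, and
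\eqref{mild} holds from every initial time. We claim that there is $\delta_0>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $f\in L^2$ and $\|\theta(t)-f\|_2\le\delta_0$ on $[a,b]$, then $\theta$ coincides on $[a,b]$ with the
energy solution $\Theta_a$ starting from $\theta(a)$.
\end{itemize}
Put $\psi=\theta-\Theta_a$ and $\theta+\Theta_a=f_1+f_2$, where $f_2=e^{\delta\Delta}(f+\Theta_a)$.
As $\Theta_a([a,b])$ is compact in $L^2$, we can fix $\delta>0$ such that $\|f_1\|_2\le2\delta_0$.
Also $\|f_2\|_4\le K$ for some $K$. By Lemma~\ref{lem:B},
\[
|\mathcal B(\theta+\Theta_a,\psi;g)|\le C\|\psi\|_2\big(\delta_0\|\Delta g\|_2+K\|\Lambda^{3/2}g\|_2\big).
\]
For a smooth $\mathcal D$-valued $\phi$ on $[a,a+\sigma]$, we take $g(t')=\int_{t'}^{a+\sigma}e^{(t-t')\Delta}\phi(t)\dd t$.
In the norm of $L^2(a,a+\sigma;L^2)$ we have $\|\Delta g\|\le\|\phi\|$ and
$\|\Lambda^{3/2}g\|\le\sigma^{1/4}\|\phi\|$. Thus \eqref{mild} and duality give
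$\|\psi\|\le C(\delta_0+K\sigma^{1/4})\|\psi\|$. So $\psi=0$ on $[a,a+\sigma]$ if $\delta_0$ and $\sigma$ are small, and
$(*)$ follows by repeating this with the same $\sigma$.

Let $\Sigma\subset[0,T]$ be the closed set of times that have no neighborhood on which $\theta$ is strongly continuous.
Let $(a,b)$ be a component of $(0,T)\setminus\Sigma$. By $(*)$, $\theta$ is an energy solution on every compact
subinterval, so the energy identity gives $\theta\in L^2(a,b;H^1_0)$. Hence $\theta\in L^3(a,b;L^3)$, and
$\theta=\Theta_a$ on $[a,b]$ by the first case. In particular $\theta$ is continuous on $[a,b]$ and
$\|\theta(t)\|_2\le\|\theta(a)\|_2$ there.

It remains to show that $\Sigma$ is empty. If it is not, Baire's theorem provides a point $t_0\in\Sigma$ at which the
lower semicontinuous function $\|\theta(t)\|_2$, restricted to $\Sigma$, is continuous.
Let $t\to t_0$ with $t\notin\Sigma$. Either the component containing $t$ has right endpoint $t_0$, or its left
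endpoint belongs to $\Sigma$ and tends to $t_0$. In both cases $\limsup\|\theta(t)\|_2\le\|\theta(t_0)\|_2$.
With weak continuity, this shows that $\theta$ is strongly continuous at $t_0$. Now $(*)$ with $f=\theta(t_0)$
contradicts $t_0\in\Sigma$.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

The equation is invariant under
\begin{equation}\label{scale}
\theta\mapsto\lambda^{-1}\theta(t_0+\lambda^{-2}t,\,x_0+\lambda^{-1}x).
\end{equation}

\head{Definition.} Let $\lambda,r,A\ge1$. A \emph{jump with parameters $(\lambda,r,A)$} is a pair of smooth solutions
$\theta^-,\theta^+$ on $I=[t_0,t_0+A^{-1}\lambda^{-2})$ such that, after \eqref{scale} with some $x_0$,
\[
\theta^+(0)-\theta^-(0)=\dv Z,\qquad\|Z\|_{X_r}\le1 .
\]
In the same variables we put $\nu_n=A^{-1}\max_\pm\|\theta^\pm(0)\|_{H^n}$. We also put $h=\lambda r$.
A \emph{broken solution} is a function that is a smooth solution apart from finitely many such jumps, with disjoint
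intervals $I$. At each of them, $\theta^-$ is the continuation of the preceding piece, and the function equals
$\theta^+$ on $I$.

\medskip

The next proposition replaces a jump by jumps with larger $h$, at almost no cost in $A$.
For $1<q<2$ let $\gamma_q=\min\{2/q-1,\,2-2/q\}$.

\begin{prop}\label{prop}
Let $0<\varepsilon\le1/4$. There are $s\ge3$ and $A_0,\beta>0$ with the following property.
For every jump with $A\ge A_0$ and $\nu_s\le c_0$, there is a broken solution $\tilde\theta$ on $I$ which equals
$\theta^-$ near the left endpoint, equals $\theta^+$ near the right endpoint, and satisfies
\begin{equation}\label{size}
\sup_{t\in I}\|\tilde\theta(t)-\theta^+(t)\|_q\le A^2h^{2\varepsilon-\gamma_q},\qquad1<q<2 .
\end{equation}
The parameters of each jump of $\tilde\theta$ satisfy $\nu_s'\le c_0$ and
\begin{equation}\label{child}
2\le A'/A\le(h'/h)^\varepsilon,\qquad\nu_n'\le C_{n,\varepsilon}A^{-\beta}(1+\nu_n)\quad\text{for all }n\ge3 .
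\end{equation}
\end{prop}

\begin{pf}
We work in the variables \eqref{scale}, so that $I=[0,1/A)$.

\head{Step 1. Parameters.} With a small $\eta>0$, set
\begin{gather*}
N=Ar^2,\qquad M=N^{\varepsilon/22},\qquad B=N^\eta,\qquad\mu=B^{\varepsilon/6},\qquad L=Br,\\
\tau=\frac1{AM},\qquad\kappa=AL^2,\qquad a=A\kappa M^5,\qquad\ell_0=\frac1{NM^3}.
\end{gather*}
A vortex pair of speed $a$ and radius at most $C\ell_0$ will sweep a box of size $L$ during the time $\tau$.
We have $a\le N^3$ and
\begin{equation}\label{par}
\kappa\ell_0=\frac{B^2}{M^3},\qquad a\ell_0=AB^2M^2,\qquad L^2a^2\ell_0^3=\frac{B^6}\tau,\qquad
L^2a\ell_0^3\kappa=\frac{B^6}{M^4}.
\end{equation}

We write $f\lessapprox g$ if $f\le B^Cg$ once $s$, and then $A_0$, are large enough. The exponent $C$ may depend on
$\varepsilon$, but not on $\eta$ or on the number of derivatives being estimated. For a fixed number $n$ of
derivatives, all constants, powers of $\log N$ and factors $N^{2n/s}$ are absorbed in one factor $B$.
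At the end we choose $\eta$ so that $B^C\le M^{1/2}$ for the finitely many exponents $C$ that occur.
Only finitely many derivatives are then needed in estimates involving $\lessapprox$, and we choose $s$ and finally $A_0$.

\head{Step 2. The stress.} By Lemma~\ref{lem:stab}, $\theta^+(\tau)-\theta^-(\tau)=\dv Z^\circ$ with
$\|Z^\circ\|_{X_r}\le C$. Replacing $Z^\circ$ by $P_1Z^\circ+\nabla\Delta^{-1}(1-P_1)\dv Z^\circ$, we may also assume
$\|Z^\circ\|_{H^s}\le C_sA$. Interpolation with $\|Z^\circ\|_2\le Cr^{-4}$ gives
$\|Z^\circ\|_{H^n}\le C_sr^{-4}N^{2n/s}$.

Cut $Z^\circ$ off smoothly between the radii $L/2$ and $L$. The two integrals in the definition of a balanced field become
at most $CL^{-3}$ and $CL^{-2}$. We restore them with bump fields of width $L$ and height at most $CL^{-5}$. Thus
\[
Z^\circ=Z^{\rm in}+Z^{\rm out},\qquad\|Z^{\rm out}\|_{X_L}\le C,\qquad\|Z^{\rm in}\|_{H^n}\le C_sr^{-4}N^{2n/s},
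\]
where $Z^{\rm in}\in C_0^\infty(\{|x|<L\})$ is balanced.

For $f\in C_0^\infty(\{|x|<L\})$ of mean zero, the Bogovski\u\i\ operator gives $p\in C_0^\infty(\{|x|<L\})$ with
$\dv p=f$ and $\|\nabla^{n+1}p\|_2\le C_n\|\nabla^nf\|_2$; see \cite[Section III.3]{Ga3}. By scaling, $C_n$ is independent of $L$.
We use it to find a matrix $\mathsf T$ with $(\dv\mathsf T)^\perp=Z^{\rm in}$. Since $\int x\cdot Z^{\rm in}\dd x=0$, the function
$\mathsf T_{21}-\mathsf T_{12}$ has mean zero, and we write it as $\dv p$. The matrix $\mathsf T_{ij}+(\nabla^\perp p_i)_j$ is
symmetric and has the same divergence as $\mathsf T$. We expand it in the matrices $v_j\otimes v_j$, where
\[
v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(1,1)/\sqrt2,\qquad v_4=(-1,1)/\sqrt2 .
\]
This gives $S_j\in C_0^\infty(\{|x|<L\})$ with
\begin{equation}\label{stress}
Z^{\rm in}=\sum_{j=1}^4v_j^\perp(v_j\cdot\nabla)S_j,\qquad\|S_j\|_\infty+\|\nabla S_j\|_{H^n}\le B^5L^{-4}.
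\end{equation}
Here we used $\|S_j\|_\infty\le C\sqrt{\log L}\,\|\nabla S_j\|_{H^2}$, which follows from $|S_j|\le C|x|^{-1}*|\nabla S_j|$.

\head{Step 3. The ansatz.} Put $c=AM^2$. On $I_j=[(j-1)\tau/4,j\tau/4]$, let $\xi$ be the rotation of $v_j$ by the small angle
whose sine is $cL/a=(ALM^3)^{-1}$, and let $\omega=a\xi$. We regard the position $Y$ of the pair as an independent variable
in the cell $[-\pi L,\pi L)^2$, extend all functions periodically in $Y$, and put $D=\partial_t+\omega\cdot\nabla_Y$.

Fix cut-off functions $\chi_1,\chi_2\in C_0^\infty(\{|y|<3\})$ and $\phi_1,\phi_2\in C_0^\infty((0,1))$ with values in $[0,1]$.
We require $\chi_1=1$ on the unit ball, $\phi_1=1$ on $[1/3,2/3]$, and $\chi_2=1$, $\phi_2=1$ on the supports of
$\chi_1$, $\phi_1$ respectively. Extend $\phi_1,\phi_2$ with period one. For $t\in I_j$ define
\[
b=\phi_2(4t/\tau)\chi_2(Y/L),\qquad
\ell^3=\ell_0^3\,N^{-9(2-\phi_1(4t/\tau)-\chi_1(Y/L))}\,(1+\sigma_j(Y)),
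\]
where $\sigma_j$ is supported in $\{|Y|<L\}$. Then $b\ell^3=\ell_0^3\rho_1(t)(\rho_2(Y)+\sigma_j(Y))$, where $\rho_2$ is independent of $j$ and
$\int_{I_j}\rho_1\dd t=c_1\tau$ with $1/12\le c_1\le1/4$. We choose
\[
\sigma_j=-\frac{4\pi^2L^4}{mc_1B^6}S_j .
\]
By \eqref{stress}, $\|\sigma_j\|_\infty+\|\nabla\sigma_j\|_{H^n}\le1/2$. Hence $N^{-8}\le\ell\le2\ell_0$, and $\ell\le1/a$ wherever
$b\ne1$. All derivatives of $b$ and $\log\ell$ with respect to $\tau\partial_t$ and $\partial_Y$ are $\lessapprox1$ on each $I_j$.

With $G$ as in \eqref{imp}, set
\begin{gather*}
\G=ab\ell\,G\Big(\frac{x-Y}\ell\Big),\qquad V=\dv\G=ab\,W\Big(\frac{x-Y}\ell\Big),\\
U=P_{1/L}V,\qquad E=P_\kappa V-U,\qquad V^\sharp=V-P_\kappa V .
\end{gather*}
Let $D'\G=D\G+(\omega\cdot\nabla)\G$; this is the part of $D\G$ in which only $b$ and $\ell$ are differentiated.
For a balanced field $Z=Z(t,Y,x)$, to be chosen, we put
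\[
\theta^*=\theta^-+V-U+z,\qquad z=\dv Z .
\]
By \eqref{TW}, $u[V]\cdot\nabla V=b\,\omega\cdot\nabla V$. Expanding $Q$, we obtain
\begin{equation}\label{res}
(D-\Delta)\theta^*+u[\theta^*]\cdot\nabla\theta^*=\dv\big(F^{\rm loc}+\F(Z)\big),
\end{equation}
where
\begin{align*}
F^{\rm loc}&=(1-P_\kappa)D'\G+(b-1)\omega V-\nabla V+Q(V^\sharp,\theta^-+z-U),\\
\F(Z)&=H+H'+(D-\Delta)Z+Q(\theta^-+E,z)+\tfrac12Q(z,z),\\
H&=(P_\kappa-P_{1/L})D'\G+P_{1/L}(\omega\cdot\nabla)\G,\\
H'&=\nabla U+Q(\theta^--U,E)-\tfrac12Q(U,U).
\end{align*}
Every term is balanced, by Lemma~\ref{lem:w}\,(1), \eqref{imp} and $\omega\cdot\xi^\perp=0$.

\head{Step 4. Fourier expansion in $Y$.} We write
\[
f(t,Y,x)=\sum_{k\in L^{-1}\mathbb Z^2}f_k(t,x)e^{ik\cdot(x-Y)} .
\]
The notation $f_k=O(m_k)$ means that for every fixed $n$, uniformly in $k$ and $t\in I_j$,
\[
\sum_{i+|\alpha|\le n}\|w_L(\tau\partial_t)^i\partial_x^\alpha f_k\|_2\lessapprox m_k\la k/\kappa\ra^{-n}.
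\]
We write $O_\infty$ when $L^2$ is replaced by $L^\infty$. By Sobolev's inequality, $O$ implies $O_\infty$. We claim that
\begin{equation}\label{src}
E_k,\ u[E]_k=O_\infty(1),\qquad H_k=O(\tau^{-1}),\qquad H'_k=O(\tau^{-1}M^{-1}).
\end{equation}

If $f=\mathsf f(t,Y,x-Y)$ in the cell, with $\mathsf f(t,Y,y)$ supported in $|Y|<3L$, then
\begin{equation}\label{coef}
f_k(t,x)=(2\pi L)^{-2}\int\mathsf f(t,x-y,y)e^{-ik\cdot y}\dd y,
\end{equation}
and $w_L(x)\le CL^4\la y/L\ra^4$ on the support of the integrand. Suppose that $\mathsf f$ and its derivatives with respect to
$\tau\partial_t$, $\partial_Y$ and $\kappa^{-1}\partial_y$ are $\lessapprox\Gamma$ in $L^1(\la y/L\ra^4\mathrm dy;L^2_Y)$.
Integration by parts and Minkowski's inequality then give $f_k=O(L^2\Gamma)$. The same holds with $L^\infty_Y$ and $O_\infty$.

The field $\G$ is supported in $|y|\le C\ell_0$. Together with its derivatives with respect to $\tau\partial_t$ and $\partial_Y$, it is
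$\lessapprox a\ell_0^3$ in $L^1_yL^\infty_Y$ and $\lessapprox La\ell_0^3$ in $L^1_yL^2_Y$. The factor $L$ is absent if at least one
$\partial_Y$ is applied, since the derivatives of $\sigma_j$ and of $\chi_i(\cdot/L)$ are bounded in $L^2$.
As $L/\tau\le a$, the field $D'\G$ is $\lessapprox a^2\ell_0^3$ in $L^1_yL^2_Y$.
In $L^1(\la y/L\ra^4\mathrm dy)$, the kernels of $P_\kappa$, $P_{1/L}$ and $L\nabla P_{1/L}$ are bounded.
The kernels of $\nabla(P_\kappa-P_{1/L})$ and of its Riesz transforms are $\lessapprox\kappa$ there, by dyadic decomposition.
These bounds persist under $\kappa^{-1}\partial_y$. With \eqref{par}, this proves the claims on $E$ and $H$.

Next, $U$, $u[U]$ and their derivatives are pointwise $\lessapprox a\ell_0^3L^{-3}\le L^{-1}$. The same criterion shows that the
coefficients of $\nabla U$, $Q(U,E)$ and $Q(U,U)$ are $O(1)$. By the equation and $\tau A\le1$,
\begin{equation}\label{back}
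\|(\tau\partial_t)^i\theta^-\|_{H^n}\lessapprox A=\tau^{-1}M^{-1}.
\end{equation}
So $Q(\theta^-,E)_k=O(A)$, and \eqref{src} is proved.

We now compute the mean. Since $(D'\G)_0=\partial_t\G_0+(\omega\cdot\nabla)\G_0$ and $\G$ vanishes near the endpoints of each $I_j$,
\[
\int_0^\tau H_0\dd t=\int_0^\tau P_\kappa(\omega\cdot\nabla)\G_0\dd t .
\]
On the right we replace $P_\kappa$ by the identity, $x-y$ by $x$ in \eqref{coef}, and then $\xi$ by $v_j$.
By the bounds just used, the errors are $O(\kappa^{-1})$, $O(\ell_0)$ and $O(cL/a)$. The resulting main term is
\[
\frac{mc_1B^6}{4\pi^2L^4}\sum_{j=1}^4v_j^\perp(v_j\cdot\nabla)(\rho_2+\sigma_j).
\]
Since $\sum_jv_j\otimes v_j$ is twice the identity, \eqref{stress} gives, for some number $c_2$,
\begin{equation}\label{mean}
-\int_0^\tau H_0\dd t=Z^{\rm in}+c_2\nabla^\perp\rho_2+O(M^{-1}).
\end{equation}
The field $\nabla^\perp\rho_2$ is balanced and divergence free.

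\head{Step 5. Small divisors.} For $k\ne0$ let $\delta_k=|k|^2-i\omega\cdot k$ and $d_k=\la k\ra/|\delta_k|$, and let $d_0=\tau$.
We show that
\begin{equation}\label{div}
d_k\le\frac Cc=\frac{C\tau}M\quad(k\ne0),\qquad\sum_kd_k\la k/\kappa\ra^{-4}\lessapprox\frac{L^4}{M^2}.
\end{equation}
For $|k|\ge c$ we use $|\delta_k|\ge|k|^2$. If $v_j\cdot k=0$, then $|\omega\cdot k|=cL|k|\ge c\la k\ra/2$.
If $v_j\cdot k\ne0$ and $|k|<c$, then $|v_j\cdot k|\ge1/(\sqrt2L)$, and $a/L=c^2LM$ gives
$|\omega\cdot k|\ge a/(2L)-c^2L\ge c\la k\ra$. This proves the first bound.

For the second, divide the lattice into lines parallel to a coordinate axis along which the component of $\omega$ has size at least $a/2$.
On each line the numbers $\omega\cdot k$ form an arithmetic progression with step at least $a/(2L)$.
We use the first bound for the two terms nearest to zero, and $d_k\le\la k\ra/|\omega\cdot k|$ for the others.
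Summing over the lines, and including $k=0$, we get at most
\[
\tau+C\kappa L\Big(\frac1c+\frac{\kappa L\log N}a\Big)=\tau+C\Big(\frac{L^3}{M^2}+\frac{L^4\log N}{M^5}\Big).
\]

\head{Step 6. The corrector.} We start with $Z=0$ and $\Phi=\tau^{-1}$. Suppose that $Z$ is balanced and
\begin{equation}\label{ind}
\F(Z)_k=O(\Phi),\qquad z_k=O(d_k/\tau),\qquad u[z]_k=O_\infty(d_k/\tau),
\end{equation}
with $\Phi\le\tau^{-1}$. Writing $\F=\F(Z)$, define $Z'$ by
\[
Z'_0=-\int_0^tP_\mu\F_0\dd t',\qquad Z'_k=-\delta_k^{-1}P_\mu\F_k\quad(0<|k|\le M\kappa),
\]
and $Z'_k=0$ otherwise. The field $e^{ik\cdot x}\F_k$ is balanced, which means that $\widehat{\F_k}$ and its divergence vanish at $-k$.
Multiplication by a smooth scalar symbol preserves this property, so $Z'$ is balanced. It is also real.

Let $z'=\dv Z'$. Clearly $z'_k=O(\Phi d_k)$. We also have $u[z']_k=O_\infty(\Phi d_k)$. Indeed, $u\circ(1-P_1)$ acts on $z'_k$
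by a translate of a symbol with bounded derivatives. For $u\circ P_1$ we apply Lemma~\ref{lem:w}\,(2) to
$P_2(e^{ik\cdot x}Z'_k)$, whose weighted norm gains any power of $\la k\ra^{-1}$ at the cost of derivatives of $Z'_k$. Now
\[
\F(Z+Z')=\big\{\F+(D-\Delta)Z'\big\}+Q(\theta^-,z')+Q(E+z+\tfrac12z',z').
\]
We check that the coefficients of all three terms are $O(\Phi/M)$.

The coefficient of the first term is $\F_k$ for $|k|>M\kappa$, and $(1-P_\mu)\F_0-\Delta Z'_0$ for $k=0$. Otherwise it is
\[
(1-P_\mu)\F_k+(\partial_t-2ik\cdot\nabla-\Delta)Z'_k .
\]
The restriction $|k|>M\kappa$ and the operator $1-P_\mu$ each gain $M^{-1}$, at the cost of increasing $n$.
The other terms are $O(\Phi\tau)$ and $O(\Phi d_k/\tau)$ respectively, and \eqref{div} applies.

By \eqref{back}, the second term has coefficients $O(A\Phi d_k)$, and $Ad_k\le C/M$.

In the third term let $f=E+z+z'/2$, so that $f_k$ and $u[f]_k$ are $O_\infty(1)$.
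Without the weight $w_L$, the coefficients of $z'$ and $u[z']$ are of size $L^{-4}\Phi d_k$ in $L^2$, with all derivatives.
Convolving in $k$ and using \eqref{div}, we obtain $Q(f,z')_k=O(\Phi M^{-2})$.

Thus $Z+Z'$ satisfies \eqref{ind} with $\Phi/M$ in place of $\Phi$. We stop after $\lceil1000/\varepsilon\rceil$ steps, when
$\Phi\le\tau^{-1}N^{-45}$, and denote the result again by $Z$. Summing over $k$ gives, for all $t$ and $Y$,
\begin{equation}\label{final}
\|\F(Z)\|_{X_L}\le N^{-30},\qquad\|z\|_2+\|z\|_\infty+\|u[z]\|_\infty\le A .
\end{equation}
By induction, the coefficients with $k\ne0$ vanish near the endpoints of every $I_j$. Also $Z=0$ near $t=0$.
Only the first step contributes more than $O(M^{-1})$ to $Z_0$. So \eqref{src} and \eqref{mean} give
\begin{equation}\label{left}
\theta^*(\tau)=\theta^-(\tau)+z_0(\tau),\qquad\theta^+(\tau)-\theta^*(\tau)=\dv Z^\dagger,\qquad\|Z^\dagger\|_{X_L}\le C,
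\end{equation}
where $Z^\dagger=Z^{\rm out}+Z^{\rm in}+c_2\nabla^\perp\rho_2-Z_0(\tau)$.

Since $w_L$ is a polynomial, $w_Lz_ke^{ik\cdot x}$ has spectrum in the ball of radius $2\mu$ about $k$.
At most $C(\mu L)^2$ of these balls overlap. By Plancherel's theorem and \eqref{div},
\begin{equation}\label{zw}
\|w_Lz\|_2\lessapprox\frac{\mu L}\tau\Big(\sum_kd_k^2\la k/\kappa\ra^{-4}\Big)^{1/2}\lessapprox L^3(A/M)^{1/2}.
\end{equation}
We also see that $z$ has spectrum in $|\zeta|\le2M\kappa\le1/\ell$.

\head{Step 7. The error at the scale of the pair.} Fix $t,Y$ and apply \eqref{scale} with $\lambda=1/\ell$ and $x_0=Y$.
By \eqref{par}, \eqref{final} and the bound on the spectrum of $z$, the rescaled $\theta^*$ satisfies
\begin{equation}\label{Hn}
\|\theta^*\|_{H^n}\le C_n(1+\nu_n)AM^3\qquad\text{for every }n\ge3 .
\end{equation}
A right-hand side $\dv F$ becomes the divergence of a field whose $X_1$ norm is
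\begin{equation}\label{norm}
\ell^{-3}\big(\|w_\ell(\cdot-Y)F\|_2+\ell\|w_\ell(\cdot-Y)\dv F\|_2\big).
\end{equation}
We claim that \eqref{norm} is $\lessapprox AM^{10}$ for $F=F^{\rm loc}+\F(Z)$.
For $\F(Z)$ this follows from \eqref{final} and $\ell\ge N^{-8}$, with any center in the cell.
By scaling, the contributions of $D'\G$, $P_\kappa D'\G$, $(b-1)\omega V$ and $\nabla V$ are respectively
\[
\lessapprox a^2\ell^3,\qquad a^2\kappa^{-3},\qquad(1-b)a^2\ell^2,\qquad a\ell .
\]
Here $a^2\ell^3\le a^2\kappa^{-3}\le AM^{10}$, $(1-b)a^2\ell^2\le1$ and $a\ell\le AM^3$.

It remains to treat $Q(V^\sharp,f)$ with $f=\theta^-+z-U$. We have $|f|+|u[f]|+\ell|\nabla f|\le CA$.
The Fourier transforms of $V^\sharp$, $u[V^\sharp]$ and $\ell\nabla V^\sharp$, centered at $Y$, vanish for $|\zeta|\le\kappa$.
Since $\widehat W(0)=0$, their derivatives of order $i\le4$ are bounded by $Ca\ell^3|\zeta|^{1-i}\la\ell\zeta\ra^{-4}$.
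By Plancherel's theorem, the weighted $L^2$ norms of these three functions are at most $Ca\ell^3\kappa^{-2}$.
So $Q(V^\sharp,f)$ contributes at most $CAa\kappa^{-2}\le CAM^5$, and the claim follows.

\head{Step 8. The new jumps.} We now substitute $Y(t)=\int_0^t\omega\dd t'$, reduced to the cell, so that $D$ becomes the time derivative
in \eqref{res}. For $t>\tau$ we continue $\theta^*$ as a smooth solution and keep $\ell$ and $Y$ constant. Let
\[
A'=AM^{11},\qquad t_0=0,\qquad t_{i+1}=t_i+\ell(t_i)^2/A' .
\]
During one step $Y$ moves by at most $\ell(t_i)$ on the torus, and $\ell$ changes by a bounded factor.
If $Y$ meets the boundary of the cell, then $V=0$ throughout that step.
Hence the bounds of Step~7 hold during the whole step in the variables attached to $t_i$.

Let $\theta_i$ be the smooth solution with $\theta_i(t_i)=\theta^*(t_i)$. By Lemma~\ref{lem:stab}, in those variables
$\theta^*-\theta_i$ is the divergence of a field with $X_1$ norm $\lessapprox M^{-1}$ on $[t_i,t_{i+1}]$.
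Therefore $(\theta_i,\theta_{i+1})$ is a jump at $t_{i+1}$ with parameters $(1/\ell(t_{i+1}),1,A')$. We have
\[
A'/A=N^{\varepsilon/2},\qquad h'/h\ge N^{1/2},\qquad\nu_n'\le C_nM^{-8}(1+\nu_n),
\]
the last by \eqref{Hn}. Let $i_*$ be the first index with $t_{i_*}\ge\tau$, and put $\tau'=t_{i_*+1}$.
We define $\tilde\theta=\theta_i$ on $[t_i,t_{i+1})$ for $0\le i\le i_*$.
The first piece is $\theta^-$ and the last is $\theta^*$.

To pass from $\theta^*$ to $\theta^+$, we use \eqref{scale} at time $\tau$ with $\lambda=\mu$ and $x_0=0$.
In these variables $Z^\dagger$ has norm at most $C\mu^5$ in $X_{\mu L}$, by \eqref{left}.
Both $\theta^*(\tau)$ and $\theta^+(\tau)$ have $H^n$ norm at most $C_n(1+\nu_n)A$, because $z_0$ had spectrum in $|\zeta|\le2\mu$.
Let $K=\lceil\mu^{11/2}\rceil$. For $0\le i\le K$, let $\theta^{(i)}$ be the smooth solution equal to
$\theta^*(\tau)+(i/K)\dv Z^\dagger$ at time $\tau$. We let $\tilde\theta$ switch from $\theta^{(i-1)}$ to $\theta^{(i)}$ at the time
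$\tau'+(i-1)/(\mu^8A)$.

All this takes a time at most $C\mu^{-1/2}/A$ in the rescaled variables. So it ends inside $I$, with $\theta^{(K)}=\theta^+$, and
Lemma~\ref{lem:stab} applies with $\mu^{1/4}A$ in place of $A$. Since $C\mu^5/K\le1$, each switch is a jump with parameters
$(\mu,\mu L,\mu^6A)$. For these jumps,
\[
A'/A=B^\varepsilon,\qquad h'/h\ge B,\qquad\nu_n'\le C_nB^{-\varepsilon}(1+\nu_n).
\]
Thus \eqref{child} holds with $\beta=\eta\varepsilon$, and $\nu'_s\le c_0$ if $A_0$ is large.

\head{Step 9. The size in $L^q$.} We use \eqref{Lq}, \eqref{zw} and Lemma~\ref{lem:stab}. On the relevant time intervals,
\begin{gather*}
\|\theta^+-\theta^-\|_q\le Cr^{-3},\qquad\|\theta^{(i)}-\theta^+\|_q\le C\mu r^{-3},\qquad\|z\|_q\le CA^{1/2}L^{2/q-2},\\
\|V-U\|_q\le CAM^3\ell^{2/q-1},\qquad\|\theta_i-\theta^*\|_q\le C\ell^{2/q-1}.
\end{gather*}
Since $\ell\le1/r$ and $L\ge r$, we obtain
$\|\tilde\theta-\theta^+\|_q\le AN^\varepsilon r^{-\gamma_q}\le A^2r^{2\varepsilon-\gamma_q}$.
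Returning to the original variables multiplies this norm by $\lambda^{1-2/q}\le\lambda^{-\gamma_q}$, which proves \eqref{size}.
\end{pf}

\head{Proof of Theorem~\ref{thm:2}.}
Fix a balanced $Z\in C_0^\infty$ with $\dv Z\ne0$ and $\|Z\|_{X_1}\le1$, and let $\sigma\in(0,1]$.
Let $\theta^{[0]}$ equal $\Theta$ on $[0,T_0)$, and on $[T_0,T]$ the smooth solution with datum $\Theta(T_0)+\sigma\dv Z$.
For a large $A_*$, independent of $\sigma$, it has a single jump with parameters $(1,1,A_*)$, whose interval lies in $[T_0,T)$ and
to which Proposition~\ref{prop} applies with $\varepsilon=1/4$. By Lemma~\ref{lem:stab} and \eqref{Lq},
$\theta^{[0]}-\Theta$ is bounded in $L^q$ for $1\le q\le2$.

We obtain $\theta^{[j+1]}$ from $\theta^{[j]}$ by applying the proposition to each of its finitely many jumps.
By \eqref{child}, all jumps of $\theta^{[j]}$ have $A,h\ge2^j$. If $\varepsilon$ were kept fixed, the largest value of $\nu_n$ would
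therefore tend to zero for every $n$. So after finitely many steps all jumps satisfy the hypotheses of the proposition with
$\varepsilon/2$, and we then halve $\varepsilon$. In this way $\varepsilon\to0$ as $j\to\infty$.
By \eqref{child} again, for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{Ah}
A\le C_\delta h^\delta\qquad\text{for all jumps of all }\theta^{[j]} .
\end{equation}

Let $1<q<2$. By \eqref{size} and \eqref{Ah},
\[
\sup_t\|\theta^{[j+1]}(t)-\theta^{[j]}(t)\|_q\le C_q2^{-j\gamma_q/2}.
\]
So $\theta^{[j]}-\Theta$ converges uniformly in $L^q$, to a limit $\theta-\Theta$ that does not depend on $q$.
Each $\theta^{[j]}-\Theta$ is piecewise continuous in $L^2$ and bounded in all these spaces, hence piecewise continuous in $L^q$.
By \eqref{Lq} its jumps have $L^q$ norm at most $Ch^{-\gamma_q}$, which tends to zero.
Thus $\theta-\Theta\in C([0,T];L^q)$, and $\theta=\Theta$ on $[0,T_0]$.

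The function $\theta^{[j]}$ satisfies \eqref{mild} with an additional term $\int e\,e^{(t-t_0)\Delta}g\dd x$ for each jump at a time
$t_0\le t$, where $e=\theta^+(t_0)-\theta^-(t_0)$. After rescaling, $e$ is the divergence of a field $Z$ with $\int Z\dd x=0$ and
$\int|x||Z|\dd x\le Cr^{-2}$. Hence this term is bounded by
\[
C\lambda^{-3}r^{-2}\|\nabla^2g\|_\infty\le C|I|\,Ah^{-1}\|\nabla^2g\|_\infty .
\]
The intervals $I$ are disjoint, so by \eqref{Ah} the sum of these terms tends to zero as $j\to\infty$.
The nonlinear term converges by Lemma~\ref{lem:B} and the convergence in $L^{4/3}$. Therefore $\theta$ is a mild solution.

Finally, $\theta=\theta^{[0]}$ for $t\ge T_0+1/A_*$. The difference $e$ of the functions $\theta^{[0]}$ for two values of $\sigma$ satisfies
$\|e(t)-e(T_0)\|_2\le C(t-T_0)\|e(T_0)\|_{H^3}$, with $C$ independent of $A_*$ and of these values.
Since $e(T_0)$ is a non-zero multiple of $\dv Z$, we have $e(T_0+1/A_*)\ne0$ if $A_*$ was chosen large enough.
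Distinct values of $\sigma$ thus give distinct solutions.\hfill$\Box$

\end{document}
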